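\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\HH}{{\bf H}}
\newcommand{\W}{\Omega}
\newcommand{\cC}{{\cal C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\statement}[2]{\par\medskip\noindent{\bf #1} --- {\sl #2}\par\medskip}

\begin{document}

\begin{center}
{\Large\sc Symmetric Products, Anomalies and Binary Forms}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\sc Abstract}
\end{center}

\begin{quote}
\noindent The elliptic genera of the symmetric products of a Calabi-Yau
manifold combine into a Siegel modular form. We find the corresponding
statement for an arbitrary compact complex manifold. The logarithmic
derivative of the generating function is a sum of components of
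vector-valued Siegel modular forms, and the elliptic genus at large $N$
acquires an anomalous power of $N$, given by the anticanonical Hilbert
polynomial. For Hilbert schemes of points on any surface the answer involves
only the Igusa cusp form and the equation of the curve of genus two.
\end{quote}

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $d>0$ with elliptic genus
$\sum c(m,\ell)q^my^\ell$. The orbifold elliptic genera of its symmetric
products $S^NX=X^N/S_N$ are given by the formula of Dijkgraaf, Moore,
Verlinde and Verlinde \cite{dmvv,dijkgraaf},
\begin{equation}
Z_X=\sum_{N\ge0}p^N\chi_{orb}(S^NX;q,y)
=\prod_{n>0,\;m\ge0,\;\ell}(1-p^nq^my^\ell)^{-c(nm,\ell)} .
\label{dmvv}
\end{equation}
Borisov and Libgober proved it for all projective
manifolds\footnote{The coefficients on both sides are polynomials in the
Chern numbers of $X$, so projectivity plays no role.} \cite{bl1}, and showed
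that for a surface one may replace $S^NX$ by the Hilbert scheme \cite{bl2}.

A central theme of the lectures \cite{dijkgraaf} is that $Z_X$, being the
partition function of a gas of strings on $T^2\times X$, inherits the
$T$-duality of the torus. One completes the product to
\begin{equation}
\Phi_X=(pq)^{\chi(X)/24}\,y^{-\frac14\sum_\ell|\ell|c(0,\ell)}
\prod_{(n,m,\ell)>0}(1-p^nq^my^\ell)^{c(nm,\ell)},
\label{Phi}
\end{equation}
where $(n,m,\ell)>0$ stands for $n,m\ge0$, and $\ell>0$ if $n=m=0$. If $X$ is
a Calabi-Yau manifold, $\Phi_X$ is a meromorphic automorphic form on the
Siegel upper half-space $\HH_2$ \cite{borcherds,gn,neumann,gritsenko}.

These two statements have very different ranges of validity. The product
formula holds for every $X$, while the automorphy needs the elliptic genus to
be a Jacobi form. For $c_1(X)\neq0$ the $U(1)$ current of the sigma model is
anomalous, and in general the genus is only a quasi-Jacobi form
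\cite{libgober}. Products built from such forms are common in the theory of
sheaves on surfaces \cite{gk,goettsche}, but we know of no result on their
Siegel modular properties, not even for the Hilbert schemes of the plane. In
this paper we remove the Calabi-Yau condition.

\subsection{Automorphic forms in the presence of an anomaly}

We will see that every $X$ determines weak Jacobi forms
$\phi_0,\dots,\phi_d$ of weights $0,-1,\dots,-d$ (Theorem 1). For a Calabi-Yau
manifold only $\phi_0$ is present. For $k>0$ the form $\phi_k$ lifts to a
meromorphic Siegel modular form $M_k$ of weight
${\rm Sym}^{2k+2}\otimes\det^{-k}$, whose values are binary forms of degree
$2k+2$ in variables $\alpha,\beta$ (Theorem 2). The form $\phi_0$ gives the
logarithmic derivative $M_0$ of a Borcherds product. Our main result
(Theorem 3) is
\begin{equation}
-p\,\partial_p\log\Phi_X=\sum_{k=0}^d\frac{2}{(k+1)d}\,
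[\alpha^{k+2}\beta^k]\,M_k ,
\end{equation}
where the square brackets select a coefficient. One cannot ask for $\Phi_X$
itself to be automorphic. It has branch points with varying exponents unless
the elliptic genus is a Jacobi form (Theorem 4).

These exponents are visible at large $N$ (Theorem 5). For example, if $\tau$
is imaginary and $0<z<1$, we find, with $q=e^{2\pi i\tau}$ and
$y=e^{2\pi iz}$,
\begin{equation}
\chi_{orb}(S^NX;q,y)=N^{h-1}e^{\pi dNz(1-z)/|\tau|}
\Bigl(\frac{A}{\Gamma(h)}+O(1/N)\Bigr),\qquad h=\chi(X,K_X^{\,z}),
\label{example}
\end{equation}
where $A\ne0$ and $h$ is defined by the Riemann-Roch polynomial. For surfaces
the only new modular form turns out to be the binary sextic that defines the
curve of genus two with the given period matrix. This gives a closed formula
for the elliptic genera of the Hilbert schemes of any projective surface, also
when twisted by a line bundle from the surface (Theorem 6).

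Several ingredients have a history. Derivatives of Jacobi forms occur in
anomalous elliptic genera in \cite{lllw}. Jacobi forms of negative weight lift
to sums of polylogarithms, which are the prepotentials of Harvey and Moore
\cite{hm}, and Kawai \cite{kawai} studied their approximate automorphy in even
weight. That high derivatives of such prepotentials are modular is familiar
for $O(2,2)$ \cite{afp}. The lift of weight $-2$ and index one is the genus
zero potential of the banana manifold \cite{bryan}, and its third derivatives
are discussed in \cite{ow}. Theorem 2 belongs to this circle of ideas. We
prove it from scratch, since we need all weights, half-integral index, and the
exact constant term and poles. The proof combines the method of Maass and
Gritsenko \cite{ez,gritsenko94} with a subtraction of polar terms in the
spirit of the Farey tail \cite{farey}. For the large $N$ behaviour in the
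Calabi-Yau case see \cite{deboer,keller}. The decomposition of the elliptic
genus that links these lifts to (\ref{dmvv}), and Theorems 3--6, are to our
knowledge new.

\section{The elliptic genus of a general manifold}

Throughout we put $t=d/2$ and $e(x)=e^{2\pi ix}$. For an integer $2\times2$
matrix we denote the bottom row by $(\kappa,\nu)$ and write
$j=\kappa\tau+\nu$.

\subsection{The anomaly}

The anomaly is most easily followed by twisting with a variable power
$K_X^{-s}$ of the canonical bundle. With $x_i$ the Chern roots of $X$ and
$\theta$ the odd Jacobi theta-function, we define
\begin{equation}
\chi(\tau,z,s)=\int_Xe^{sc_1}\prod_{i=1}^dx_i\,
\frac{\theta(\tau,\frac{x_i}{2\pi i}-z)}{\theta(\tau,\frac{x_i}{2\pi i})}
=\sum_{m\ge0,\;\ell\in\Z+t}c(m,\ell;s)\,q^my^\ell .
\end{equation}
This is a polynomial in $s$ of degree at most $d$, and $s=0$ gives the
elliptic genus. We have $\sum_\ell c(0,\ell;0)=\chi(X)$, and the extreme
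coefficient is the anticanonical Hilbert polynomial,
\begin{equation}
c(0,-t;s)=P_X(s)=\int_Xe^{sc_1}td(X).
\end{equation}
For $\gamma\in SL(2,\Z)$ and $r,r'\in\Z$ the transformation laws of $\theta$
give
\begin{align}
\chi(\gamma\tau,z/j,js+\kappa z)&=e(t\kappa z^2/j)\,\chi(\tau,z,s),
\label{mod}\\
\chi(\tau,z+r\tau+r',s-r)&=(-1)^{d(r+r')}q^{-tr^2}y^{-2tr}\chi(\tau,z,s).
\label{ell}
\end{align}
Indeed, for (\ref{mod}) we first replace $x_i$ by $x_i/j$ everywhere except in
the prefactor $\prod x_i$, which does not change the integral. Each ratio of
theta-functions then picks up $e(\kappa z^2/2j)e^{-\kappa zx_i/j}$. For
(\ref{ell}), the shift $z\to z+\tau$ multiplies each ratio by
$-q^{-1/2}y^{-1}e^{x_i}$, and $z\to z+1$ by $-1$. In terms of coefficients
(\ref{ell}) is the spectral flow
\begin{equation}
c(m,\ell;s)=(-1)^{dr}c(m+r\ell+tr^2,\ell+2tr;s+r).
\label{flow}
\end{equation}
It preserves the discriminant $\Delta=\ell^2-4tm$. Since we can flow to
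$|\ell|\le t$, only $\Delta\le t^2$ occurs.

By a {\it weak Jacobi form} of weight $-k$ and index $t$ we mean a holomorphic
function $\phi=\sum_{m\ge0,\,\ell\in\Z+t}a(m,\ell)q^my^\ell$, independent of
$s$, that satisfies (\ref{ell}), and (\ref{mod}) with an extra factor $j^{-k}$
on the right. We use the following standard facts \cite{ez}, applied to
$\phi(\tau,2z)$ if $d$ is odd. Up to sign $a(m,\ell)$ depends only on $\Delta$
and on $\ell$ mod $2t$. It vanishes for $\Delta>t^2$, it is
$O(e^{C\sqrt{|\Delta|}})$, and $a(m,-\ell)=(-1)^ka(m,\ell)$. If $k>0$ and
$\phi\neq0$, some coefficient with $\Delta>0$ is non-zero.

\subsection{Binary forms and Bol's identity}

We parametrize $\HH_2$ by
\begin{equation}
\W=\begin{pmatrix}\sigma&z\\ z&\tau\end{pmatrix},\qquad
p=e(t\sigma),\quad q=e(\tau),\quad y=e(z).
\end{equation}
A vector $v=(\alpha,\beta)^T$ defines a null direction $vv^T$ in $\HH_2$.
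Differentiation in this direction is, up to a factor $2\pi i$,
\begin{equation}
\nabla_v=t\alpha^2\,p\partial_p+\alpha\beta\,y\partial_y+\beta^2\,q\partial_q .
\end{equation}
To a charge $\lambda=(n,m,\ell)$ we attach the monomial
$Q^\lambda=p^nq^my^\ell$ and the quadratic form
\begin{equation}
\lambda(v)=tn\alpha^2+\ell\alpha\beta+m\beta^2,\qquad
\Delta(\lambda)=\ell^2-4tnm,
\end{equation}
so that $\nabla_vQ^\lambda=\lambda(v)Q^\lambda$. An element
$g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in Sp(4,\R)$ acts
on functions of $\W$ and $v$ by
\begin{equation}
(M|_kg)(\W;v)=(\det J)^kM(g\W;v'),\qquad J=C\W+D,\quad v'=(J^T)^{-1}v .
\end{equation}
A function $M$ that is invariant under this action, and is a form of degree
$2k+2$ in $v$, has weight ${\rm Sym}^{2k+2}\otimes\det^{-k}$. For functions of
$\W$ alone this is the usual action in weight $-k$. The following version of
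Bol's identity relates the two.

\statement{Lemma 1}{For $k\geq 0$ and $F$ holomorphic,
$\nabla^{k+1}(F|_kg)=(\nabla^{k+1}F)|_kg$.}

To see this, restrict to the line $\W+xvv^T$. With $\rho=v'^TCv$, the
determinant of $J$ becomes $(1+\rho x)\det J$. The identity
$g\W_1-g\W=(J_1^T)^{-1}(\W_1-\W)J^{-1}$ gives
\begin{equation}
g(\W+xvv^T)=g\W+\frac{x}{1+\rho x}\,v'v'^T .
\end{equation}
So we only need that $(1+\rho x)^kh\bigl(x/(1+\rho x)\bigr)$ and $h(x)$ have
the same $(k+1)$-st derivative at $x=0$. This is clear for each monomial
$h=x^i$.

The Jacobi group acts on $(\sigma,z,\tau;\alpha,\beta)$, and we extend this
action to $s$ as in (\ref{mod}) and (\ref{ell}):
\begin{equation}
\begin{split}
\gamma:&\quad(\sigma-\kappa z^2/j,\ z/j,\ \gamma\tau;\
\alpha-\kappa z\beta/j,\ \beta/j;\ js+\kappa z),\\
(r,r'):&\quad(\sigma+2rz+r^2\tau,\ z+r\tau+r',\ \tau;\
\alpha+r\beta,\ \beta;\ s-r).
\end{split}
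\label{jacobi}
\end{equation}
Here $\det J=j$ and $\det J=1$ respectively. The crucial observation is that
$\alpha+s\beta$ is {\it invariant}. For a binary form $M$ of degree $2k+2$ we
therefore put
\begin{equation}
\br{M}_s=\frac1{(k+1)t}\,[x^{k+2}]\,M(x-s,1).
\end{equation}
Up to normalization this is the coefficient of $(\alpha+s\beta)^{k+2}\beta^k$.
As $\beta^k$ transforms by $(\det J)^{-k}$, we have for $g$ as in
(\ref{jacobi})
\begin{equation}
\br{M|_kg}_s(\W)=\br{M}_{s'}(g\W),
\label{bracket}
\end{equation}
with $s'$ the image of $s$. Since
$\lambda(x-s,1)=tnx^2+(\ell-2tns)x+(m-\ell s+tns^2)$, the multinomial theorem
gives
\begin{equation}
\br{\lambda(v)^{k+1}}_s=n\,G_k(nm,\ell;ns),
\label{key}
\end{equation}
where
\begin{equation}
G_k(m,\ell;s)=\sum_{0\le i\le k/2}\frac{k!}{i!\,(i+1)!\,(k-2i)!}\,
(\ell-2ts)^{k-2i}\,t^i(m-\ell s+ts^2)^i .
\end{equation}
Note that $G_k(0,\ell;0)=\ell^k$. The coefficient of $s^k$ in $G_k$ is a
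constant, and it is non-zero because all its terms have the sign $(-1)^k$.

\subsection{Decomposition in Jacobi forms}

\statement{Theorem 1}{There are unique weak Jacobi forms
$\phi_k=\sum a_k(m,\ell)q^my^\ell$ of weight $-k$ and index $d/2$, for
$0\le k\le d$, such that
\begin{equation}
c(m,\ell;s)=\sum_{k=0}^da_k(m,\ell)\,G_k(m,\ell;s).
\label{decomp}
\end{equation}}

To prove this, take any weak Jacobi form $\phi$ of weight $-k$ and set
$\phi^\sharp=\sum a(m,\ell)G_k(m,\ell;s)q^my^\ell$. By (\ref{key}),
\begin{equation}
p\,\phi^\sharp=\br{\nabla^{k+1}(p\phi)}_s .
\end{equation}
The function $p\phi$ is invariant under the action $|_k$ of (\ref{jacobi}), up
to the sign in (\ref{ell}). By Lemma 1 and (\ref{bracket}), $p\phi^\sharp$ is
then invariant up to the same sign. This says exactly that $\phi^\sharp$
satisfies (\ref{mod}) and (\ref{ell}).

Conversely, if a solution of (\ref{mod}) and (\ref{ell}) has degree $k$ in
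$s$, these equations show that its leading coefficient is a weak Jacobi form
of weight $-k$. There is thus a unique $\phi_k$ for which subtracting
$\phi_k^\sharp$ lowers the degree. Induction on the degree finishes the proof.

\section{Lifting Jacobi forms of negative weight}

Let $\Gamma_d\subset Sp(4,\R)$ be generated by the transformations
(\ref{jacobi}), with $r,r'$ even if $d$ is odd, by $\sigma\to\sigma+1/t$, and
by the exchange of $p$ and $q$,
\begin{equation}
V:\ (\sigma,z,\tau;\alpha,\beta)\mapsto
(\tau/t,z,t\sigma;\beta/\sqrt t,\sqrt t\,\alpha),\qquad\det J=-1 .
\end{equation}
This is the duality group of the Calabi-Yau case \cite{gritsenko94,gritsenko}.
For $d=2$ it is $Sp(4,\Z)$. In general it is the paramodular group of level
$d/2$ extended by $V$, or for odd $d$ a conjugate of the extended group of
level $2d$.

For a weak Jacobi form $\phi$ of weight $-k\le0$ we write
$A_i=\sum_\ell\ell^ia(0,\ell)$ and define
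\begin{align}
M_\phi(\W;v)&=W_\phi(v)+\sum_{\lambda>0}a(nm,\ell)\,\lambda(v)^{k+1}
\frac{Q^\lambda}{1-Q^\lambda},\label{M}\\
W_\phi(v)&=-\frac{(k+1)A_k}{24}(\alpha\beta)^k(t\alpha^2+\beta^2)
+\frac12\sum_{\ell>0}\ell^{k+1}a(0,\ell)\,(\alpha\beta)^{k+1}.\label{weyl}
\end{align}
The polynomial $W_\phi$ generalizes the Weyl vector. On the support of the sum
both $|\ell|$ and $\log|a(nm,\ell)|$ are at most $C(n+m+1)$, so the series
converges for $z$ bounded and $p,q$ small.

\statement{Theorem 2}{The series $M_\phi$ extends to a meromorphic function on
$\HH_2$. Its poles are simple and lie on the Humbert surfaces obtained by
applying $SL(2,\Z)$ to $Q^\lambda=1$, $0<\Delta(\lambda)\le t^2$. For $k>0$ it
is a modular form for $\Gamma_d$ of weight ${\rm Sym}^{2k+2}\otimes\det^{-k}$,
with the character that is $(-1)^k$ on $V$ and trivial on the other
generators. For $k=0$ we have instead
$M_\phi|_0g=M_\phi-\frac12a(0,0)\nabla_v\log\det J$.}

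For $k=0$ this is the derivative of the known law for Borcherds products. The
behaviour under $\sigma\to\sigma+1/t$ is evident. So is that under $V$, which
interchanges $n$ with $m$ and $t\alpha^2$ with $\beta^2$. It remains to treat
the Jacobi group and the continuation, and we do this separately for the terms
with $n>0$ and for the zero modes.

\subsection{The sum over coverings}

The terms with $n>0$ add up to $\nabla^{k+1}F$, where
\begin{equation}
F=\sum_{n>0,\;m,\;\ell}a(nm,\ell)\,{\rm Li}_{k+1}(Q^\lambda).
\end{equation}
By spectral flow $F$ is invariant under the elements $(r,r')$ of $\Gamma_d$.
For an integer matrix $g$ of determinant $N>0$ and a function $\psi(\tau,z)$,
put
\begin{equation}
[\psi]_g=j^k\,e\bigl(tN(\sigma-\kappa z^2/j)\bigr)\,\psi(g\tau,Nz/j).
\end{equation}
The cocycle property of $j$ and its logarithmic derivative give
$[\psi]_g|_k\gamma=[\psi]_{g\gamma}$ and $[\phi]_{\gamma g}=[\phi]_g$ for
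$\gamma\in SL(2,\Z)$. As in \cite[\S4]{ez},
\begin{equation}
F=\sum_{N>0}N^{-k-1}\sum_{n|N}\ \sum_{b\bmod n}[\phi]_g,\qquad
g=\begin{pmatrix}N/n&b\\0&n\end{pmatrix},
\label{hecke}
\end{equation}
as one checks by carrying out the sum over $b$. These matrices represent the
cosets $SL(2,\Z)g$, that is, the sublattices of index $N$ in $\Z\tau+\Z$.
Hence $F$ is invariant under $SL(2,\Z)$, order by order in $p$. By Lemma 1,
$\nabla^{k+1}F$ is invariant under the Jacobi group.

\subsection{Analytic continuation}

Let $\phi^+$ and $F^+$ be the parts of $\phi$ and $F$ with $\Delta>0$. The
series $\nabla^{k+1}F^+$ converges to a meromorphic function on all of
$\HH_2$, with simple poles on $Q^\lambda=1$. Indeed, its coefficients
$a(nm,\ell)$ are bounded, and $|\ell|\le2\sqrt{tnm}+t$ implies
$|Q^\lambda|\le Ce^{-\epsilon(n+m)}$ on compact sets.

By a {\it cusp} we mean a coprime pair $\pm(\kappa,\nu)$, represented by a
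matrix $\gamma\in SL(2,\Z)$ with this bottom row. We will show that the images
of $F^+$ at the various cusps account for all singularities. Put
\begin{equation}
\delta=\im\sigma-(\im z)^2/\im\tau .
\end{equation}
This is invariant under the Jacobi group, and $\HH_2$ is the region
$\im\tau>0$, $\delta>0$.

\statement{Lemma 2}{Let $(\tau,z)$ range over a compact set and let $R>0$. Let
$\cC$ be a finite set of cusps that includes all those with
$|\kappa\tau+\nu|^2\le R$ somewhere on this set. Then the power series in $p$
$$F-\sum_{\gamma\in\cC}F^+|_k\gamma$$
converges locally uniformly for $\delta>\im\tau/4R$.}

For the proof we use the norm $\|\psi\|=e^{-2\pi t(\im z)^2/\im\tau}|\psi|$.
The invariance of $\delta$ gives
\begin{equation}
|[\psi]_g|=|j|^ke^{-2\pi tN\delta}\,\|\psi\|(g\tau,Nz/j),\qquad
\im g\tau=N\,\im\tau/|j|^2 .
\label{norm}
\end{equation}
With $\zeta=\im z/\im\tau$ we have
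$\|q^my^\ell\|=\exp\bigl(2\pi\im\tau\,[\Delta/4t-t(\zeta+\ell/2t)^2]\bigr)$.
Summing the Gaussians at fixed $\Delta$, we obtain uniformly in $z$
\begin{equation}
\begin{split}
\|\phi^+\|&\le C\bigl(1+(\im\tau)^{-1/2}\bigr)e^{\pi t\,\im\tau/2}
\quad\hbox{for all }\tau,\\
\|\phi-\phi^+\|&\le C\quad\hbox{for }\im\tau\ge\sqrt3/2 .
\end{split}
\label{bounds}
\end{equation}

Now fix a sublattice $L\subset\Z\tau+\Z$ of index $N$. Its contribution to $F$
is $N^{-k-1}[\phi]_g$, where we can choose $g$ such that $j$ is a shortest
vector of $L$. Then $\im g\tau\ge\sqrt3/2$. Its contribution to
$F^+|_k\gamma$ is $N^{-k-1}[\phi^+]_{g_\gamma}$, where $j_{g_\gamma}$ is the
primitive vector of $L$ in the direction of the cusp $\gamma$. Here we use
(\ref{hecke}) for $\phi^+$, and the fact that $[\phi^+]_g$ depends only on $L$
and $\pm j$. All these vectors have length $O(N)$. There are three kinds of
terms.

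\begin{enumerate}
\item If the direction of the shortest vector is a cusp in $\cC$, the two
terms combine into $[\phi-\phi^+]_g$. The norm in (\ref{norm}) is bounded.
\item If it is not in $\cC$, then $|j|^2>R$ and $\im g\tau<N\im\tau/R$. The
norm of $\phi$ is at most $Ce^{\pi tN\im\tau/2R}$.
\item For any other cusp $\gamma\in\cC$ the vector $j_{g_\gamma}$ is
independent of $j$ and at least as long. As $L$ has covolume $N\im\tau$, we
get $|j_{g_\gamma}|^2\ge N\im\tau$. So $(CN)^{-1}\le\im g_\gamma\tau\le1$, and
the norm of $\phi^+$ is $O(N^{1/2})$.
\end{enumerate}

There are at most $N^2$ lattices $L$. The $N$-th term of the series is
therefore bounded by a power of $N$ times
$C\exp\bigl(-2\pi tN(\delta-\im\tau/4R)\bigr)$, which proves the lemma.

Applying Lemma 1, we find in this region
\begin{equation}
\nabla^{k+1}F=\sum_{\gamma\in\cC}(\nabla^{k+1}F^+)|_k\gamma+
\hbox{(a convergent series in $p$ without constant term)}.
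\label{polar}
\end{equation}
As $R\to\infty$ the regions exhaust $\HH_2$. The continuations agree with each
other because they agree for large $\im\sigma$. This gives the continuation
and the poles for the terms with $n>0$.

\subsection{The zero modes}

The remaining terms are expressed by Kronecker's function. With $Y=e(w)$, and
as a Laurent series in $u$, it reads
\begin{equation}
K(u,w;\tau)=\frac1{e^u-1}-\sum_{m\ge0}\frac{e^{mu}q^mY}{1-q^mY}
+\sum_{m>0}\frac{e^{-mu}q^mY^{-1}}{1-q^mY^{-1}} .
\end{equation}
Its coefficients have at most simple poles at $w\in\Z\tau+\Z$, and it
satisfies \cite[\S3]{zagier}
\begin{equation}
K(u,w+r\tau+r';\tau)=e^{-ru}K(u,w;\tau),\qquad
K(u/j,w/j;\gamma\tau)=j\,e^{\kappa uw/j}K(u,w;\tau).
\label{kron}
\end{equation}
Let ${\cal E}_{k+2}=-B_{k+2}/(2k+4)+\sum_{m>0}m^{k+1}q^m/(1-q^m)$ be the
Eisenstein series, with $B_i$ the Bernoulli numbers, and consider
\begin{equation}
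M^0=-(k+1)!\sum_{\ell>0}a(0,\ell)\,[x^{k+1}]\,
e^{\ell\alpha\beta x}K(\beta^2x,\ell z;\tau)
+a(0,0)\,\beta^{2k+2}{\cal E}_{k+2}(\tau).
\label{M0}
\end{equation}
The last term is absent for odd $k$. By (\ref{kron}) the product
$e^{\ell\alpha\beta x}K(\beta^2x,\ell z;\tau)$ is invariant under the elements
$(r,r')$ of $\Gamma_d$. It is multiplied by $j$ if we apply $\gamma$ together
with $x\to jx$. So its coefficient of $x^{k+1}$ is invariant under $|_k$. The
Eisenstein term is invariant too, except for $k=0$. In that case
${\cal E}_2(\gamma\tau)=j^2{\cal E}_2(\tau)-\kappa j/4\pi i$ produces the
anomaly stated in the theorem.

If we expand (\ref{M0}) using $a(0,-\ell)=(-1)^ka(0,\ell)$, we get precisely
the terms of (\ref{M}) with $n=0$, plus a constant. The constant comes from
the Bernoulli polynomials in $e^{\ell\alpha\beta x}/(e^{\beta^2x}-1)$ and from
${\cal E}_{k+2}$, and equals
\begin{equation}
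\frac12\sum_{\ell>0}\ell^{k+1}a(0,\ell)(\alpha\beta)^{k+1}
-\frac1{2k+4}\sum_{i\ \rm even}\binom{k+2}{i}B_i\,A_{k+2-i}\,
\alpha^{k+2-i}\beta^{k+i}.
\label{const}
\end{equation}
We have to identify this with $W_\phi$. By the transformation law of
${\cal E}_2$, the coefficient of $z^i$ in
$\exp(-8\pi^2t\,{\cal E}_2z^2)\,\phi$ is a holomorphic modular form of weight
$i-k$. It vanishes for $i<k$ and for $i=k+2$. At $q=0$ this function is
$e^{-tx^2/12}\sum A_ix^i/i!$ with $x=2\pi iz$. Therefore
\begin{equation}
A_i=0\quad(i<k),\qquad A_{k+2}=\frac t{12}(k+1)(k+2)A_k .
\end{equation}
Only $i=0$ and $i=2$ survive in (\ref{const}), and the result is
(\ref{weyl}). Thus $M_\phi=M^0+\nabla^{k+1}F$, which completes the proof of
Theorem 2.

\section{Second-quantized elliptic genera}

We can now return to the symmetric products. Let $M_k=M_{\phi_k}$ be the lifts
of the Jacobi forms of Theorem 1.

\statement{Theorem 3}{For every compact complex manifold $X$,
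\begin{equation}
-p\,\partial_p\log\Phi_X=p\,\partial_p\log Z_X-\frac{\chi(X)}{24}
=\sum_{k=0}^d\br{M_k}_0 .
\label{main}
\end{equation}
In particular $p\,\partial_p\log Z_X$ is meromorphic on all of $\HH_2$, and
its transformation under the full duality group $\Gamma_d$ is given by
Theorem 2.}

Indeed, by (\ref{key}) and (\ref{decomp}) the series in (\ref{M}) contribute
to the right-hand side
\begin{equation}
\sum_{\lambda>0}n\sum_ka_k(nm,\ell)G_k(nm,\ell;0)\frac{Q^\lambda}{1-Q^\lambda}
=\sum_{\lambda>0}n\,c(nm,\ell)\frac{Q^\lambda}{1-Q^\lambda}
=p\,\partial_p\log Z_X .
\end{equation}
The Weyl polynomials contribute
\begin{equation}
-\frac1{24}\sum_{k,\ell}\ell^ka_k(0,\ell)=-\frac1{24}\sum_\ell c(0,\ell)
=-\frac{\chi(X)}{24}.
\end{equation}
Since $Z_X=1$ at $p=0$, formula (\ref{main}) determines $Z_X$ completely. We
stress that the completion (\ref{Phi}) is the same as in the Calabi-Yau case.
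What changes is that a duality transformation mixes the coefficient
$\br{M_k}_0$ with the other coefficients of $M_k$.

\subsection{Branch points}

Let us take the bracket $\br{\ }_0$ of (\ref{polar}) for each $\phi_k$ and sum
over $k$. At the cusp $\gamma$ the value $s=0$ is mapped to $s'=\kappa z$. So
(\ref{bracket}), (\ref{key}) and (\ref{decomp}) turn the polar terms into
$n\,c(nm,\ell;n\kappa z)Q^\lambda/(1-Q^\lambda)$, evaluated at $\gamma\W$.
Integrating from $p=0$, we obtain in the region of Lemma 2
\begin{equation}
Z_X=U\cdot\prod_{\gamma\in\cC}\ \prod_{n>0,\;\Delta(\lambda)>0}
\bigl(1-Q^\lambda(\gamma\W)\bigr)^{-c(nm,\ell;\,n\kappa z)},
\label{product}
\end{equation}
with $U$ holomorphic in $(p,\tau,z)$ and nowhere zero. The exponents grow
polynomially in $\lambda$, so the product converges. This continues $Z_X$
along every path that avoids the Humbert surfaces. The only effect of the
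anomaly on the singularities is that their exponents depend on $z$.

\statement{Theorem 4}{The function $Z_X$ extends meromorphically to $\HH_2$ if
and only if the elliptic genus of $X$ is a weak Jacobi form, and this happens
if and only if $\phi_k=0$ for all $k>0$.}

If $\chi(\tau,z,0)$ is a Jacobi form, then (\ref{ell}) gives
$\chi(\tau,z,r)=\chi(\tau,z,0)$ for all integers $r$. So $\chi$ is independent
of $s$, which by Theorem 1 means $\phi_k=0$ for $k>0$. The converse is clear.
In this case the exponents in (\ref{product}) are integers and $Z_X$ is
meromorphic.

Suppose on the other hand that $\phi_k\ne0$ for some $k>0$, and take the
largest such $k$. This form has a non-zero coefficient with $\Delta>0$, and
the corresponding $c(m,\ell;s)$ has degree $k$ in $s$. Among all $(m,\ell)$
with non-constant $c(m,\ell;s)$ choose one with maximal $\Delta$; then
$\Delta>0$. Take $\lambda=(1,m,\ell)$ and the cusp $(\kappa,\nu)=(1,0)$. Since
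$\Delta>0$, the equation $Q^\lambda(\gamma\W)=1$ defines a non-empty surface
in $\HH_2$, which is locally a graph $\sigma=\sigma(\tau,z)$.

For any factor of (\ref{product}) the corresponding function $\sigma(\tau,z)$
is quadratic in $z$ with leading coefficient $\kappa/(\kappa\tau+\nu)$. It
therefore determines the cusp, and then also the charge up to a multiple. The
factors that vanish on our surface are thus those of the charges $n\lambda$ at
the same cusp, and the total exponent is
\begin{equation}
-\sum_{n>0}c(n^2m,n\ell;nz).
\end{equation}
The terms with $n>1$ are constant, because their discriminant is
$n^2\Delta>\Delta$. So the exponent is a non-constant polynomial in $z$. At a
generic point it is not an integer, and $Z_X$ is branched. This proves the
theorem.

\subsection{The large $N$ limit}

Now fix $\tau$ and $z=\xi\tau+\xi'$, with $\xi,\xi'$ real and not both
integers. To each cusp we assign
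\begin{equation}
\zeta_\gamma=\frac{\im(z/j)}{\im\gamma\tau}=\nu\xi-\kappa\xi',\qquad
\delta_\gamma=\{\zeta_\gamma\}\bigl(1-\{\zeta_\gamma\}\bigr)
\frac{\im\tau}{|j|^2},
\end{equation}
where $\{\ \}$ denotes the fractional part. These numbers tend to zero as
$|j|\to\infty$, and they have a positive maximum. Outside a set of measure
zero it is attained at a single cusp, since for generic $\xi,\xi'$ an equality
$\delta_\gamma=\delta_{\gamma'}$ confines $\tau$ to a circle or a line.

\statement{Theorem 5}{Suppose that $\delta_\gamma$ is maximal at a single cusp
$\gamma$, and put $r=\lfloor\zeta_\gamma\rfloor$. Then there is a constant
$A\neq0$ such that, as $N\to\infty$,
\begin{equation}
\chi_{orb}(S^NX;q,y)=p_0^{-N}N^{h-1}\Bigl(\frac A{\Gamma(h)}+O(1/N)\Bigr),
\end{equation}
where
\begin{equation}
h=(-1)^{dr}P_X(\kappa z+r),\qquad
p_0^{-1}=e\Bigl(tr(r+1)\gamma\tau-\frac{t(2r+1)z+t\kappa z^2}{j}\Bigr).
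\end{equation}}

For the proof we locate the singularity of (\ref{product}) that is closest to
$p=0$, that is, the one with the largest $\delta$. Consider any cusp $\gamma$,
write $\zeta_\gamma=r+\epsilon$ with $r\in\Z$ and $0\le\epsilon<1$, and let
$\lambda$ be a charge for which $c(nm,\ell;s)$ is not identically zero. Put
$u(x)=tnx^2+\ell x+m$. By (\ref{flow}), applied to $(nm,\ell)$ with shift
$nx$, we have $u(x)\ge0$ for all integers $x$. The corresponding factor can
only vanish if $tn\delta+u(\zeta_\gamma)\im\gamma\tau=0$, which we rewrite as
\begin{equation}
\delta=\im\gamma\tau\Bigl(\epsilon(1-\epsilon)
-\frac{(1-\epsilon)u(r)+\epsilon\,u(r+1)}{tn}\Bigr)\le\delta_\gamma .
\end{equation}
For $\epsilon>0$ equality requires $u(x)=tn(x-r)(x-r-1)$. Then
$\Delta(\lambda)=t^2n^2$, so that $n=1$ and
\begin{equation}
\lambda=\bigl(1,\ tr(r+1),\ -t(2r+1)\bigr).
\end{equation}
For this charge $Q^\lambda(\gamma\W)=p/p_0$, and by (\ref{flow})
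\begin{equation}
c\bigl(tr(r+1),-t(2r+1);\kappa z\bigr)=(-1)^{dr}c(0,-t;\kappa z+r)=h .
\end{equation}

Now let $\gamma$ be the maximizing cusp and take $R$ so large that
$\im\tau/4R<\delta_\gamma/2$. Only finitely many factors of (\ref{product})
vanish in the region $\delta\ge\delta_\gamma/2$, and all but one of them
vanish only at $\delta<\delta_\gamma$. Hence $Z_X=(1-p/p_0)^{-h}U_1(p)$, with
$U_1$ holomorphic and non-zero in a disc of radius larger than $|p_0|$.
Darboux's method \cite[Ch.\ VI]{fs} gives the theorem, with $A=U_1(p_0)$.

As an example take $\tau$ imaginary and $0<z<1$. The function
$b(x)=\{x\}(1-\{x\})$ satisfies $b(\kappa x)\le\kappa^2b(x)$, as is clear from
its expansion $2\sum_{n>0}\sin^2(\pi nx)/(\pi n)^2$. It follows that the
unique dominant cusp is $(\kappa,\nu)=(-1,0)$, with $r=0$. We find
$h=P_X(-z)$ and $p_0^{-1}=e(tz(1-z)/\tau)$, which is (\ref{example}). At
$y=-1$ the exponent $h$ is the $\widehat A$-genus of $X$. For the projective
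plane it is $\frac12(1-3z)(2-3z)$.

\section{Hilbert schemes and curves of genus two}

For a projective surface $S$ all of this can be made explicit. Here $t=1$ and
the duality group is $Sp(4,\Z)$. The weak Jacobi forms of index one and weight
$0$ and $-2$ are the multiples of
\begin{equation}
\phi_{0,1}=y+10+y^{-1}+O(q),\qquad\phi_{-2,1}=y-2+y^{-1}+O(q),
\end{equation}
and there are none of weight $-1$ \cite{ez}. Comparing
$P_S(s)=\chi(\cO_S)+\frac12K^2s(s+1)$ with $G_2(0,-1;s)=1+5s(s+1)$, we read
off
\begin{equation}
\phi_0=\Bigl(\chi(\cO_S)-\frac{K^2}{10}\Bigr)\phi_{0,1},\qquad
\phi_1=0,\qquad\phi_2=\frac{K^2}{10}\,\phi_{-2,1}.
\label{surface}
\end{equation}
In particular $Z_S$ is meromorphic exactly when $K^2=0$. The lift of
$2\phi_{0,1}$ is $-\nabla\log\chi_{10}$, where $\chi_{10}=\Phi_{K3}$ is the
Igusa cusp form \cite{gn}.

\subsection{The binary sextic}

A curve of genus two is a double cover of the line branched in six points. In
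terms of its period matrix these points are cut out by the gradients of the
six odd theta-functions, so that the curve is defined by the sextic
\begin{equation}
f(\W;v)={\rm const}\cdot
\frac{\prod_{odd}(\alpha\,\partial_1\vartheta+\beta\,\partial_2\vartheta)}
{\prod_{even}\vartheta}
=\sum_{i=0}^6\binom6if_i(\W)\,\alpha^{6-i}\beta^i .
\end{equation}
We need the following facts from Cl\'ery, Faber and van der Geer
\cite[\S\S5--6]{cfg} and Ibukiyama \cite{ibukiyama}. The form $f$ has weight
${\rm Sym}^6\otimes\det^{-2}$. The product $\chi_{10}f$ spans the
one-dimensional space of cusp forms of weight ${\rm Sym}^6\otimes\det^8$.
Finally, the constant can be chosen such that
\begin{equation}
f\big|_{p=q=0}=\alpha^4\beta^2+2\,\frac{y+1}{y-1}\,\alpha^3\beta^3
+\alpha^2\beta^4 .
\label{lead}
\end{equation}

Let $M$ be the lift of $\phi_{-2,1}$. By Theorem 2 it has the same weight as
$f$, and it has only simple poles on Humbert surfaces of discriminant one.
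These are the images of $z=0$ under $Sp(4,\Z)$, where $\chi_{10}$ vanishes. So
$\chi_{10}M$ is holomorphic, and since it vanishes at $p=0$ it is a cusp form.
Thus $M$ is a multiple of $f$. From (\ref{M}) and (\ref{weyl}), with $A_2=2$,
\begin{equation}
M\big|_{p=q=0}=-\frac14(\alpha^4\beta^2+\alpha^2\beta^4)
+\Bigl(\frac12+\frac y{1-y}\Bigr)\alpha^3\beta^3,
\end{equation}
and comparison with (\ref{lead}) gives
\begin{equation}
M_{\phi_{-2,1}}=-\frac14\,f .
\label{sextic}
\end{equation}

\subsection{The generating function}

A line bundle $L$ on $S$ induces a line bundle $\mu(L)$ on the Hilbert scheme
$S^{[N]}$, by descending $L\boxtimes\dots\boxtimes L$ to $S^NS$ and pulling
back. Let $Z_{S,L}$ be the generating function of the elliptic genera of the
$S^{[N]}$ with values in $\mu(L)$.

\statement{Theorem 6}{For every smooth projective surface $S$ and every line
bundle $L$,
\begin{equation}
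\begin{split}
p\,\partial_p\log Z_{S,L}={}&\frac{\chi(S)}{24}
-\Bigl(\frac{\chi(\cO_S)}2-\frac{K^2}{20}\Bigr)p\,\partial_p\log\chi_{10}\\
&-\frac18\bigl(f_0\,L^2+2f_1\,L\cdot K+f_2\,K^2\bigr).
\end{split}
\end{equation}}

For trivial $L$ we have $Z_{S,L}=Z_S$ by \cite{bl2}. The formula then follows
from Theorem 3 and (\ref{surface}), because (\ref{sextic}) gives
$\br{M}_0=\frac13\cdot(-\frac{15}4f_2)=-\frac54f_2$. For general $L$ we use
the result of G\"ottsche \cite[Theorem 1.1]{goettsche} that
\begin{equation}
Z_{S,L}=Z_S\prod_{n>0,\;m,\;\ell}
(1-Q^\lambda)^{-\frac12(n^2L^2+n\ell\,L\cdot K)\,a(nm,\ell)},
\end{equation}
with $a(m,\ell)$ the coefficients of $\phi_{-2,1}$. The logarithmic derivative
of the extra factor involves two sums, which are the coefficients of
$\alpha^6$ and $3\alpha^5\beta$ in (\ref{sextic}):
\begin{equation}
\sum_{\lambda>0}n^3a(nm,\ell)\frac{Q^\lambda}{1-Q^\lambda}=-\frac{f_0}4,
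\qquad
\sum_{\lambda>0}n^2\ell\,a(nm,\ell)\frac{Q^\lambda}{1-Q^\lambda}=-\frac{f_1}2 .
\end{equation}
This proves the theorem. As a check, at $p=0$ we have $f_0=f_1=0$ and
$f_2=1/15$, and the vanishing of the right-hand side is Noether's formula.

\medskip

The picture for a general manifold is therefore as follows.

\begin{enumerate}
\item The duality group and the completed product $\Phi_X$ are those of the
Calabi-Yau case.
\item The anomaly is carried by weak Jacobi forms of negative weight. Each of
them adds a vector-valued modular form, of which
$p\,\partial_p\log\Phi_X$ sees one component.
\item The poles and zeros of $Z_X$ on Humbert surfaces become branch points
with exponents polynomial in $z$. The leading one determines the power of $N$
in the elliptic genus of $S^NX$.
\item For surfaces, the intersection numbers $L^2$, $L\cdot K$ and $K^2$
couple to the first three coefficients in the equation of the curve of genus
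two.
\end{enumerate}

\end{document}
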